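# The running vacuum beyond homogeneity: Implications for local gravity and for the spatial variation of the constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The running vacuum model gives the vacuum energy density, Newton's coupling and the constants of particle physics as functions of the Hubble rate $H$. These laws are derived for homogeneous universes, and their extension to inhomogeneous ones is usually treated as a separate choice. I prove that, to first order around de Sitter space, causality and covariance leave no choice. The result holds for any quantum field theory with a de Sitter invariant vacuum. The unique extension of the Hubble rate is
$$\delta H=\tfrac16\Big(\sqrt{-\Box+9H^2/4}+5H/2\Big)^{-1}\delta R .$$
This gives the covariant form of every law $X(H,\dot H,\dots)$, and a necessary and sufficient condition for it to be local. Laws depending on $H$ alone fail the condition, so no order of the heavy-field expansion produces them. I construct free field theories which do. The cosmic drift of such a constant fixes its spatial variation, and a canonical running vacuum that exchanges energy with matter changes gravity by a relative amount linear in the wavenumber. If the vacuum is instead conserved and unscreened, its running parameter is fixed by the post-Newtonian parameter $\gamma$.

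## 1. Introduction

We do not know whether the energy of the vacuum is constant. If it evolves, the masses and couplings of the particles may evolve with it, and measurements in very different domains would then probe a single phenomenon. The running vacuum model (RVM) develops this idea within quantum field theory (QFT). The vacuum energy density (VED) is renormalized in a Friedmann–Lemaître–Robertson–Walker (FLRW) spacetime at a floating scale $M$, and the setting $M=H$ makes it a function of the expansion rate [1,2,3]. The Bianchi identity then links its evolution to that of $G$ or of the particle masses. This is the "micro and macro connection" of Fritzsch and Solà [4]. Solà Peracaula [1] presents it as a generic and generally covariant prediction of QFT. Recent work extends the calculation to exact de Sitter space and to inflation [5].

These derivations concern homogeneous backgrounds. A general spacetime has no Hubble rate, so one must still say what the laws mean when matter clusters. Several prescriptions are in use. Replacing $3H$ by the expansion of the matter flow leads to bounds on the running parameter $\nu$ between $10^{-4}$ and $10^{-7}$ [6,7]. If the vacuum perturbations are negligible inside the horizon, $\nu\sim10^{-3}$ is allowed and eases the $\sigma_8$ tension [8]. Other choices are studied in [9].

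The origin of the running is also disputed. Heavy fields decouple in several renormalization schemes [10], but it has been argued that expansions around flat space cannot settle the question [11].

Here I show that both matters can be decided at first order around de Sitter space, exactly in the background curvature. The premise is that of the QFT derivation: the vacuum responds to the metric. The homogeneous law then determines the response to every inhomogeneous perturbation.

Several earlier ideas are close to this one. Faraut and Viano, and Bros and Moschella, characterized invariant retarded *scalar* kernels on de Sitter space by an Abel transform along horospheres [12]. The uniqueness theorem below is a counterpart for *metric* perturbations, proved by a different method. Lue, Scoccimarro and Starkman inferred forces from modified Friedmann equations by postulating Birkhoff's law [13], which I do not assume. Square roots of the wave operator, and a mass continuum starting at $3H/2$, are familiar from brane worlds [14]. For semiclassical linear response in de Sitter space, see [15].

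I state the results and discuss their phenomenology in Sec. 2. The proofs are in Sec. 3.

## 2. Running vacuum and inhomogeneous constants

I use natural units and signature $(-+++)$, so that $R=6\dot H+12H^2$ in flat FLRW spacetime. At low energies the RVM reads [1]
$$\rho_{\rm vac}=\frac{3}{8\pi G_N}\left(c_0+\nu H^2+\tilde\nu\dot H\right).\tag{1}$$
The canonical form has $\tilde\nu=0$, and the Ricci form has $\tilde\nu=\nu/2$. If matter is conserved and $P_{\rm vac}=-\rho_{\rm vac}$, the canonical form is accompanied by
$$G(H)=\frac{G_N}{1+\nu\ln(H^2/H_0^2)} .\tag{2}$$

Let $X$ be any scalar that the vacuum determines once the metric is given. It may be a mass, a coupling, $G$, or the trace of the vacuum energy-momentum tensor (EMT). It may also be the VED, when that tensor equals $-\rho_{\rm vac}g_{\mu\nu}$.

We expand around a de Sitter metric $\bar g$, with $ds^2=-dt^2+a^2d\mathbf x^2$ and $a=e^{Ht}$. In linearized formulas $H>0$ denotes this constant, and
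$$L\equiv-\Box=\partial_t^2+3H\partial_t-a^{-2}\nabla^2 .$$
All perturbations and sources are smooth and vanish before some initial time. They need not obey Einstein's equations.

By a *vacuum response* I mean a linear map from metric perturbations $h_{\mu\nu}$ to smooth functions $\delta X[h]$ with three properties:

- **a) Causality.** At each point $x$, $\delta X[h]$ is the pairing of $h$ with a distribution supported in the causal past of $x$.
- **b) General covariance.** $\delta X[\mathcal L_\zeta\bar g]=0$ for every vector field $\zeta$ vanishing at early times.
- **c) Invariance of the vacuum.** $\delta X[\mathcal L_Kh]=K\,\delta X[h]$ for every Killing vector $K$ of $\bar g$.

In a covariantly renormalized QFT, $\delta X$ is given by the retarded commutator of $X$ with the EMT, plus contact terms. In a de Sitter invariant state it has these properties. Weak coupling, an adiabatic expansion and positivity are not required.

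To describe static configurations, put $\mathbf r=a\mathbf x$. On functions of $\mathbf r$ alone, $L=-\partial_i(\delta_{ij}-H^2r_ir_j)\partial_j$. Its polynomial eigenfunctions are the three-dimensional Zernike polynomials, which form a complete orthogonal set in the Hubble ball $r<1/H$. Those of degree $N$ obey
$$LZ_N=N(N+3)H^2Z_N ,\tag{3}$$
so they have wavenumber about $NH$.

**Theorem 1.**

*(i) A vacuum response is uniquely determined by its values on flat FLRW perturbations. It has the form $\delta X=\chi\,\delta R$, where $\chi$ is a causal operator on scalars that commutes with the Killing vectors.*

*(ii) On homogeneous sources $\chi$ is a convolution in time. Suppose its kernel is tempered, and let $\hat\chi(p)$ be its Laplace transform. For $N\ge1$, the static profile $\delta R=Z_N(\mathbf r)$ can be switched on during a finite time so that, at fixed $\mathbf r$,*
$$\lim_{t\to\infty}\delta X=\hat\chi(NH)\,Z_N(\mathbf r).\tag{4}$$

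Thus a static profile of degree $N$ polarizes the vacuum exactly as a homogeneous perturbation growing like $a^N$ does. To predict the response at wavenumber $NH$, the cosmological law is needed only at the rate $NH$. For large-scale structure this rate is far below the particle masses that limit the adiabatic derivation of the RVM.

Now suppose that $X=X(H,\dot H,\dots,H^{(n)})$ on flat FLRW histories, with $X$ differentiable at the de Sitter point. Writing $\ell=p(p+3H)$, there are unique polynomials $A$ and $B$ such that
$$\sum_{j=0}^n\frac{\partial X}{\partial H^{(j)}}\,p^j=(p+4H)\,A(\ell)+B(\ell).\tag{5}$$
For a law $X(H,\dot H)$ they are the constants $A=X_{\dot H}$ and $B=X_H-4HX_{\dot H}$.

Let $\mathcal G_\omega$ be the retarded inverse of $L+m_\omega^2$, with $m_\omega^2=\omega^2+9H^2/4$, and define
$$\mathcal S=\int_0^\infty d\omega\,w(\omega)\,\mathcal G_\omega\equiv\frac{1}{\sqrt{L+9H^2/4}+5H/2},\qquad w(\omega)=\frac2\pi\,\frac{\omega^2}{\omega^2+25H^2/4}.\tag{6}$$

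**Theorem 2.**

*(i) Exactly one vacuum response reproduces the given law, namely*
$$\boxed{\;\delta X=\tfrac16\big[A(L)+B(L)\,\mathcal S\big]\,\delta R\;}\tag{7}$$
*In particular, the Hubble rate extends as $\delta H=\frac16\mathcal S\,\delta R$.*

*(ii) This response is a differential operator in $h_{\mu\nu}$ if and only if $B=0$.*

*(iii) For $J=f(t)e^{i\mathbf k\cdot\mathbf x}$ with $f$ fixed, and uniformly on bounded time intervals,*
$$\mathcal SJ=\frac ak\,J+O(k^{-2})\qquad(k\to\infty).\tag{8}$$

The scope of the uniqueness statement cannot be enlarged without further assumptions. Adding $R^{\mu\nu}\nabla^\rho\nabla^\sigma C_{\rho\mu\sigma\nu}$ to $X$ changes no FLRW law, since the Weyl tensor vanishes there. Its linearization is proportional to $\dot H\,\partial_i\partial_jE_{ij}$, with $E_{ij}$ the electric Weyl tensor. Uniqueness therefore fails around every flat FLRW background with $\dot H\not\equiv0$, and also at second order around de Sitter space.

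The cosmological formulas below are accordingly the leading terms for small $\Omega_m$. Today $R$ exceeds its de Sitter value by $\Omega_m^0/4\Omega_{\rm vac}^0\simeq11\%$. Numbers evaluated at $\Omega_m^0=0.3$ are estimates, which assume that higher orders do not cancel the leading term.

### 2.1 The micro and macro connection: local and nonlocal running

A law $X(H,\dot H)$ is local precisely when its linearization depends on $R$ alone. Any law $X(H)$ with $X_H\neq0$, including (2), has $B\ne0$. Its transfer function then has a branch cut along $\ell\le-9H^2/4$. By Stieltjes inversion, any Källén–Lehmann representation of it must contain the continuous weight $\frac16B\,w(\omega)\,d\omega$, which is unsuppressed at masses of order $H$.

At a fixed subtraction scale, each order of the large-mass (DeWitt–Schwinger) expansion of a scalar observable is a local curvature invariant [16]. By Theorem 2(ii), *no order of that expansion produces $B\neq0$*. If (2) describes an observable, the setting $M=H$ has therefore introduced new long-range dynamics.

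Finitely many classical scalars with constant background values cannot supply these dynamics either. Their transfer function is rational in $\ell$, hence invariant under $p\to-3H-p$. The function $A+B/(p+4H)$ has this invariance only for $B=0$.

The nonlocal term is tied to the exchange of energy. Take the canonical VED with
$$P_{\rm vac}+\rho_{\rm vac}=-\frac{\nu_P\dot H}{4\pi G_N}.\tag{9}$$
The traditional equation of state has $\nu_P=0$. The quantum-corrected one of [1,3] has $\nu_P=\nu$, in the usual approximation of constant $\nu$. Applying (5) to the trace $T_{\rm vac}=3P_{\rm vac}-\rho_{\rm vac}$, and computing the energy balance, we find
$$A=-\frac{3\nu_P}{4\pi G_N},\qquad B=-\frac{3H(\nu-\nu_P)}{\pi G_N},\qquad \dot\rho_{\rm vac}+3H(\rho_{\rm vac}+P_{\rm vac})=-\tfrac14B\dot H.\tag{10}$$
The canonical vacuum thus exchanges energy if and only if the response of its trace is nonlocal.

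Such responses do exist.

**Theorem 3.**

*(i) Every response (7) is the first-order expectation value of an operator in a unitary theory of free fields.*

*(ii) Any expanding flat FLRW universe bounds a region of five-dimensional Minkowski space. Let $n$ be the outward normal and $\Theta$ the trace of the extrinsic curvature. A free massless bulk field with the boundary condition*
$$n\cdot\partial\varphi+\Theta\varphi=\lambda R\tag{11}$$
*has an outgoing mean-field solution whose boundary value is exactly $3\lambda H(t)$.*

In (ii) a physical scale tracks $H$ throughout the history, with no small-amplitude expansion and no choice of renormalization point. The theorem realizes the running of an observable. It does not provide an action for the full coupled equations of the RVM.

### 2.2 From cosmic drift to spatial variation

Let $X=X(H)$, and let $\delta_m$ be the matter density contrast. To lowest order in the running parameters, the inhomogeneous part of the curvature is $\delta R=8\pi G_N\rho_m\delta_m$, while $\dot H=-4\pi G_N\rho_m$. For slowly varying modes well inside the horizon, (7) and (8) give
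$$\delta X_{\mathbf k}=-\frac{a}{3k}\,\dot X\,\delta_{m,\mathbf k}.\tag{12}$$
This relation has no free parameter. It applies equally to $G(H)$, $\alpha(H)$ and $\Lambda_{\rm QCD}(H)$.

The Fourier transform of $1/k$ is $1/(2\pi^2r^2)$. Around a mass $\mathcal M$, the leading term for $Hr\ll1$ is therefore
$$\delta H=\frac{2}{3\pi}\frac{G_N\mathcal M}{r^2},\qquad \delta\ln X=-\frac{4\nu_X}{3\pi}\frac{G_N\mathcal M}{Hr^2},\qquad \nu_X\equiv-\frac{\partial\ln X}{\partial\ln H^2}.\tag{13}$$
The constants follow the Newtonian *acceleration*, whereas for a light canonical scalar they follow the potential.

If $X$ is the mass $m$ of a test particle with action $-\int m\,d\tau$, the particle feels the extra potential $\delta\ln m$. The ratio of the extra force to Newton's is $8\nu_X/(3\pi Hr)$, about $360\,\nu_X$ at 10 Mpc. Linearizing the law requires $G_N\mathcal M/r^2\ll H$, so (13) should not be applied to terrestrial or planetary experiments.

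### 2.3 Growth of structure in the interacting vacuum

Consider class ii) of [1], in which $G$ is constant and the vacuum EMT is $-\rho_{\rm vac}g_{\mu\nu}$. Equations (1) and (7) give
$$\delta\rho_{\rm vac}=\frac{1}{8\pi G_N}\left[\frac{\tilde\nu}{2}+(\nu-2\tilde\nu)H\,\mathcal S\right]\delta R .\tag{14}$$
The Bianchi identity reads $\nabla^\mu(\rho_mu_\mu u_\nu)=\nabla_\nu\rho_{\rm vac}$. Its spatial part shows that dust moves in the potential $\Phi-\delta\rho_{\rm vac}/\rho_m$, where $\Phi$ is the Newtonian potential.

We combine this with the continuity and Poisson equations in the usual quasi-static, subhorizon approximation. Keeping the terms of first order in $\nu,\tilde\nu$ that are enhanced by $k/aH$, we obtain
$$\ddot\delta_m+2H\dot\delta_m=\left[4\pi G_N\rho_m+(\nu-2\tilde\nu)H\frac ka+\frac{\tilde\nu}{2}\frac{k^2}{a^2}\right]\delta_m .\tag{15}$$
The $k^2$ term is the ordinary pressure term of a vacuum tied to $R$. The term linear in $k$ is the new effect. For the canonical RVM it gives
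$$\frac{G_{\rm eff}}{G_N}=1+\frac{2\nu}{3\Omega_m}\frac{k}{aH}.\tag{16}$$

For $\nu>0$ growth is enhanced. This is opposite to the $O(\nu)$ suppression used in [8] to ease the $\sigma_8$ tension, and larger by a factor of order $k/aH$. It also differs from the result of [6,7], where the VED depends on the four-velocity of matter. Those prescriptions define other models. By Theorem 2, they do not describe the vacuum response to the metric.

As an estimate, take $k=0.1\,{\rm Mpc}^{-1}$, $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.3$. The correction to $G_{\rm eff}/G_N$ is then about $10^3\nu$ for the canonical form and $10^5\nu$ for the Ricci form. It reaches 10% for $|\nu|\sim10^{-4}$ and $10^{-6}$, respectively.

### 2.4 Conserved vacuum and the Solar System

Finally, take $\nu_P=\nu$ in (9). By (7) and (10), $\delta T_{\rm vac}=-\nu\,\delta R/8\pi G_N$ for *every* perturbation. For nonrelativistic matter, the trace of Einstein's equations becomes
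$$(1-\nu)\,\delta R=8\pi G_N\rho_m .\tag{17}$$

For a static weak field $ds^2=-(1+2\Phi)dt^2+(1-2\Psi)d\mathbf r^2$ well inside the horizon, $\delta R=2\nabla^2(2\Psi-\Phi)$. Outside a spherical mass, (17) gives
$$2\Psi-\Phi=-\frac{G_N\mathcal M}{(1-\nu)\,r}.$$
Write $\Phi=-G_{\rm loc}\mathcal M/r$ and $\Psi=\gamma\Phi$. Whatever the traceless part of the vacuum EMT may be,
$$(1-\nu)(2\gamma-1)\,G_{\rm loc}=G_N .\tag{18}$$

In [1], $G_N$ is the locally measured coupling, so $G_{\rm loc}=G_N$. The Cassini result $\gamma-1=(2.1\pm2.3)\times10^{-5}$ [17] then yields
$$\nu=\frac{2(\gamma-1)}{2\gamma-1}=(4.2\pm4.6)\times10^{-5},\tag{19}$$
provided that linear response holds in the Solar System, that is, in the absence of nonlinear screening. This is about an order of magnitude tighter than the pulsar bound $|\nu|\lesssim10^{-3}$ of [1], and it needs no drift of $G$.

One could instead set $\gamma=1$ and give up $G_{\rm loc}=G_N$. Then (18) says that $G_N/(1-\nu)$ governs both the Friedmann equation and the Cavendish experiment. In that case $\nu$ only renormalizes Newton's constant.

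## 3. Formal aspects: linear response in de Sitter spacetime

The Killing vectors of $\bar g$ are the translations, the rotations, the dilatation $\partial_t-H\,\mathbf x\cdot\nabla$, and three commuting fields
$$K_i=-\frac{2x_i}{H}\,\partial_t+2x_i\,\mathbf x\cdot\nabla-\left(\mathbf x^2-\frac1{a^2H^2}\right)\partial_i .\tag{20}$$
The $K_i$ turn homogeneous perturbations into inhomogeneous ones. The proof of Theorem 1 consists in showing that they generate enough of them.

### 3.1 Uniqueness of the covariant extension

Suppose that a vacuum response vanishes on flat FLRW perturbations. We show in three steps that it vanishes identically.

*Homogeneous perturbations.* Let $h_{\mu\nu}=h_{\mu\nu}(t)$. By c), $\delta X[h]$ depends only on $t$, so $\delta X[\mathcal L_Kh]=0$ for each rotation $K$. The vector part $h_{0i}$ and the traceless part of $h_{ij}$ are eigenvectors of the rotational Casimir operator with nonzero eigenvalues. They are thus sums of such Lie derivatives and do not contribute.

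By b), $h_{00}$ can be removed by a time reparametrization that vanishes at early times. What remains is $h_{ij}=2a^2\psi(t)\delta_{ij}$, an FLRW perturbation with $\delta H=\dot\psi$. Hence $\delta X[h]=0$.

*Polynomial perturbations.* We use induction on the degree of $h_{\mu\nu}$ as a polynomial in $\mathbf x$, with time-dependent coefficients. Consider
$$(\mathcal L_{K}h)_{\mu\nu}=K h_{\mu\nu}+h_{\rho\nu}\partial_\mu K^\rho+h_{\mu\rho}\partial_\nu K^\rho .$$
For $K=K_i$, the derivatives $\partial_0K^l$ and $\partial_jK^0$ are independent of $\mathbf x$, and $\partial_0K^0=0$. The derivatives $\partial_jK^l$ are linear in $\mathbf x$ and independent of $t$. So $\mathcal L_{K_i}$ raises the degree by at most one. Its degree-raising part is $-2H^{-1}x_i\partial_t+C_i$, where $C_i$ involves neither $t$ nor $\partial_t$.

Let $v_{\mu\nu}$ have components that are homogeneous polynomials of degree $n\ge1$. Euler's identity gives
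$$\sum_i\mathcal L_{K_i}(\partial_iv)=-\frac{2n}{H}\,\dot v+M_nv+(\text{terms of degree}<n).\tag{21}$$
Here $M_n=\sum_iC_i\partial_i$ is a constant matrix on the finite-dimensional space of coefficients.

Given $h$ of degree $n$, with top-degree part $h_n$, solve the ordinary differential system
$$-\frac{2n}{H}\,\dot v+M_nv=h_n$$
with $v=0$ at early times. Then both $\partial_iv$ and $h-\sum_i\mathcal L_{K_i}\partial_iv$ have degree below $n$. The induction hypothesis and c) give
$$\delta X[h]=\sum_iK_i\,\delta X[\partial_iv]=0 .$$

*General perturbations.* Let $h$ vanish for $t<t_0$, and fix a point $x$. The part of its causal past with $t\ge t_0-1$ is compact. On a neighbourhood of this set, approximate $h$ with all its derivatives by polynomials in $(t,\mathbf x)$. Multiply them by a fixed smooth function of $t$ that is $0$ for $t\le t_0-1$ and $1$ for $t\ge t_0$. The products still approximate $h$, and their response is zero. By a), $\delta X[h](x)=0$.

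This proves uniqueness. To obtain the form $\chi\,\delta R$, note that
$$\delta R[2\sigma\bar g]=6(L-4H^2)\sigma .\tag{22}$$
For a source $J$, let $\sigma_J$ be the retarded solution of $6(L-4H^2)\sigma_J=J$, and set $\chi J=\delta X[2\sigma_J\bar g]$. The operator $\chi$ is causal and commutes with the Killing vectors. Since $\delta R$ is gauge invariant, $h\mapsto\chi\,\delta R[h]$ is a vacuum response. It agrees with $\delta X$ on conformal perturbations.

Every FLRW perturbation is conformal up to a gauge transformation. Indeed, for $\zeta=z(t)\partial_t$, the tensor $2\dot z\,\bar g-\mathcal L_\zeta\bar g$ has $h_{00}=0$ and $\psi=\dot z-Hz$. This equation has a retarded solution $z$ for any $\psi$. By uniqueness, $\delta X=\chi\,\delta R$ for all $h$. This proves Theorem 1(i). ∎

### 3.2 Static profiles and growing backgrounds

On homogeneous functions the dilatation acts as $\partial_t$. Since $\chi$ commutes with it, $\chi$ acts on them by convolution with a kernel $\kappa(t)$ supported in $t\ge0$.

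We use the standard embedding of an expanding flat FLRW universe in the metric $-dY^+dY^-+d\mathbf Y^2$:
$$Y^+=a,\qquad \mathbf Y=a\mathbf x,\qquad Y^-=a\mathbf x^2+\int^t\frac{dt'}{\dot a(t')}.\tag{23}$$
For de Sitter space the image lies on $\mathbf Y^2-Y^+Y^-=H^{-2}$. Polynomials on this hyperboloid decompose into the spaces $\mathcal Y_N$ of harmonic homogeneous polynomials of degree $N$. Each $\mathcal Y_N$ is irreducible under the Killing algebra, and $L=N(N+3)H^2$ on it. Both $a^N=(Y^+)^N$ and, by (3), $Z_N(\mathbf Y)$ belong to $\mathcal Y_N$.

The function $a^N$ is annihilated by translations and rotations, and is an eigenvector of the dilatation. Irreducibility and the Poincaré–Birkhoff–Witt theorem therefore give $Z_N=U(K)\,a^N$ for some polynomial $U$ in the $K_i$. In the coordinates $(t,\mathbf r)$,
$$K_i=\frac1a\left[-\frac{2r_i}{H}\,\partial_t+\left(\frac1{H^2}-r^2\right)\frac{\partial}{\partial r_i}\right].\tag{24}$$
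Each factor removes one power of $a$. Since $Z_N$ is static, $U$ can be taken homogeneous of degree $N$. For example, $\sum_iK_iK_i\,a^2=4(5r^2-3H^{-2})$.

Let $\theta(t)$ be a smooth step, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. The source $\delta R=U(K)[\theta a^N]$ equals $Z_N$ for $t\ge0$. Commuting $\chi$ with $U(K)$, we obtain
$$\delta X=\hat\chi(NH)\,Z_N-U(K)\,\epsilon,\qquad \epsilon=\kappa*\big[(1-\theta)a^N\big].\tag{25}$$
The function $(1-\theta)a^N$ is a Schwartz function, so $\epsilon$ and its derivatives grow at most polynomially in $t$. By (24), $U(K)\epsilon$ carries a factor $a^{-N}$ and tends to zero at fixed $\mathbf r$. This proves Theorem 1(ii). ∎

### 3.3 The covariant Hubble rate

We first check that (6) converges. A Fourier mode of $\mathcal G_\omega J$ satisfies
$$\ddot u+3H\dot u+Wu=f,\qquad W=m_\omega^2+k^2/a^2 .$$
Since $\dot W\le0$, the quantity $E^2=|\dot u|^2+W|u|^2$ obeys $d(E^2)/dt\le2E|f|$. Therefore
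$$\sqrt{|\dot u|^2+W|u|^2}\le\int_{t_0}^t|f|\,dt' .\tag{26}$$

By finite propagation speed we may take $J$ spatially compact. Then (26) bounds $\mathcal G_\omega J$ and its spatial derivatives uniformly in $\omega$, and each time derivative costs at most one power of $m_\omega$. Iterating the identity
$$\mathcal G_\omega J=m_\omega^{-2}\,(J-\mathcal G_\omega LJ)$$
shows that $\mathcal G_\omega J=O(m_\omega^{-2})$ in every $C^n$ norm on compact sets. The constants involve finitely many derivatives of $J$. Thus $\mathcal S$ is well defined, and it inherits causality and de Sitter invariance from the $\mathcal G_\omega$.

We shall use the elementary integral
$$\int_0^\infty\frac{w(\omega)\,d\omega}{\omega^2+q^2}=\frac1{q+5H/2},\qquad q>0 .\tag{27}$$

*Proof of Theorem 2(i).* Take a homogeneous source, which by causality may be cut off in the future. On Laplace transforms, $\mathcal G_\omega$ acts as multiplication by $[(p+3H/2)^2+\omega^2]^{-1}$. By (27), $\mathcal S$ acts as multiplication by $1/(p+4H)$.

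On FLRW perturbations $\delta R=6(\partial_t+4H)\delta H$, so $\frac16\mathcal S\,\delta R=\delta H$. The right-hand side of (7) becomes
$$\big[(\partial_t+4H)A(L)+B(L)\big]\,\delta H ,$$
which by (5) is the linearized law. It satisfies a)–c), and it is unique by Theorem 1.

*Proof of (ii).* If $B=0$, then (7) is a differential operator. Conversely, suppose $\delta X$ is one. Then $\sigma\mapsto\delta X[2\sigma\bar g]$ is an invariant differential operator on scalars. Its principal symbol is a Lorentz invariant polynomial, hence a multiple of a power of the symbol of $L$. By induction on the order, the operator is a polynomial $Q(L)$.

Apply this to homogeneous $\sigma$. Using (22) and $\ell-4H^2=(p+4H)(p-H)$, we get
$$Q(\ell)=(\ell-4H^2)A(\ell)+(p-H)B(\ell).$$
The substitution $p\to-3H-p$ leaves $\ell$ unchanged. Subtracting the two versions of the identity gives $(2p+3H)B(\ell)=0$, so $B=0$.

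*Proof of (iii).* Write $u=f/W+e$. The remainder $e$ solves the same mode equation, with source $-(\partial_t^2+3H\partial_t)(f/W)$. Since $|\dot W|\le2HW$ and $|\ddot W|\le4H^2W$, this source is bounded by $C/W$ on bounded time intervals, with $C$ independent of $k$ and $\omega$. As $W$ decreases with time, (26) gives $|e|\le C'W^{-3/2}$.

Put $q^2=k^2/a^2+9H^2/4$, so that $W=\omega^2+q^2$. Using (27), $w\le2/\pi$ and $\int_0^\infty W^{-3/2}d\omega=q^{-2}$, we find
$$\left|\mathcal SJ-\frac{J}{q+5H/2}\right|\le\frac{2C'}{\pi q^2}.$$
This implies (8). ∎

As a check, Theorem 1(ii) gives $\delta H=\delta R/[6H(N+4)]$ for a static profile of degree $N$. For large $N\simeq k/aH$ this agrees with (8), which was obtained independently.

### 3.4 Free fields that measure the Hubble rate

Take a continuum of independent Klein–Gordon fields $\phi_\omega$, of fixed masses $m_\omega$, in the Bunch–Davies vacuum. Since $w\ge0$,
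$$\varphi=\int_0^\infty d\omega\,\sqrt{w(\omega)}\;\phi_\omega$$
is a generalized free field on a positive Hilbert space. Add the covariant coupling $\lambda\varphi\,(R-\bar R)$, where $\bar R=12H^2$ is a constant and $\lambda\neq0$. To first order, the field equations give $\langle\varphi\rangle=\lambda\,\mathcal S\,\delta R$. The operator
$$\tfrac16\left[A(L)(R-\bar R)+\lambda^{-1}B(L)\varphi\right]$$
therefore has the response (7). This proves Theorem 3(i).

For (ii), use the embedding (23) with any $a(t)$ such that $\dot a>0$, and take the bulk on the side of larger $Y^-$. The action
$$S=-\frac12\int_{\rm bulk}(\partial\varphi)^2+\int_{\rm boundary}\left(\lambda R\varphi-\frac12\Theta\varphi^2\right)$$
gives the wave equation and the boundary condition (11). Both are linear, so the mean field obeys them exactly.

Any function of the null coordinate $Y^+$ solves the wave equation. It is constant along the future-directed null lines that leave the boundary, so it is outgoing. At $\mathbf x=0$, the unit tangent and the outward unit normal have $(Y^+,Y^-)$ components $(\dot a,1/\dot a)$ and $(\dot a,-1/\dot a)$. Using homogeneity, we have on the whole boundary
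$$n\cdot\partial\varphi=\dot\varphi,\qquad \Theta=3H+\frac{\ddot a}{\dot a}=4H+\frac{\dot H}{H},$$
where now $H=H(t)$. Condition (11) reads
$$\dot\varphi+\left(4H+\frac{\dot H}{H}\right)\varphi=6\lambda\left(\dot H+2H^2\right).$$
Its general solution is
$$\varphi=3\lambda H+\frac{\text{const}}{a^4H}.\tag{28}$$
Choosing the constant to be zero proves the claim. This choice is automatic if the universe starts in a de Sitter stage with constant $\varphi$. ∎

## 4. Conclusions and outlook

General covariance constrains the running vacuum much more strongly than the background Bianchi identity suggests. To first order around de Sitter space, the homogeneous law of any scalar vacuum observable fixes its response to all metric perturbations. For the laws of the RVM, that response is Eq. (7).

A law $X(H,\dot H)$ is local only if its linearization depends on $R$ alone. A law in $H$ alone requires a definite spectral continuum reaching down to the Hubble scale. The expansion in heavy fields does not supply this continuum, but the free theories of Sec. 3.4 do. The resulting micro and macro connection has three testable consequences:

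- The drift of a constant determines its spatial variation, Eq. (12).
- An interacting canonical vacuum produces a force whose relative strength is linear in the wavenumber, Eq. (16).
- A conserved canonical vacuum is measured by $\gamma$, Eq. (18).

The counterexample of Sec. 2 shows that corrections of higher order in $\Omega_m$, and nonlinear screening, are not fixed by the homogeneous law. They must be computed in a specific theory, and I have not done so or fitted cosmological data. The five-dimensional construction, which reproduces $H(t)$ at all epochs, is a natural starting point for that calculation.
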